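\documentclass[11pt]{article}

\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}

\title{Compactness and iterated lifting properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cD}{\mathscr{D}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cR}{\mathscr{R}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\Pfin}{\cP_{\mathrm{fin}}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\x}{\times}
\newcommand{\sm}{\setminus}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
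\newtheorem{example}[theorem]{Example}

\begin{document}

\maketitle

\begin{abstract}
Many properties of continuous maps can be defined by starting with a few maps
between finite spaces, and repeatedly passing to the maps which have the left
or the right lifting property. Gavrilovich conjectured that properness is such
a property. We show that it is not, and that it cannot be obtained in this way
from any set of maps at all. The obstruction can be seen on objects: every set
of proper maps fails to generate some compact $T_1$-space. We also determine
the maps which lift against all closed maps of finite spaces, and disprove a
factorization conjecture of Gavrilovich and Pimenov.
\end{abstract}

Many of the elementary notions of topology assert that a map can be extended or
lifted. Such assertions have a common form. One says that $j:A\to B$ has the
{\em left lifting property} with respect to $p:X\to Y$, or more briefly that $j$
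{\em lifts against} $p$, if each commutative square
\begin{equation}\label{eq:square}
\vcenter{\xymatrix{
A \ar[r]^{a} \ar[d]_{j} & X \ar[d]^{p} \\
B \ar[r]_{b} \ar@{.>}[ur]^{g} & Y }}
\end{equation}
has a diagonal $g$ with $gj=a$ and $pg=b$. For a class $\cF$ of maps, write
$\cF^l$ for the class of maps which lift against all members of $\cF$, and
$\cF^r$ for the class of maps against which all members of $\cF$ lift. These
operations can be iterated, giving a class $\cF^w$ for each word $w$ in the
letters $l$ and $r$, read from left to right. For example, if $\cF$ consists of
the single map $\emptyset\to1$, then $\cF^r$ is the class of surjections and
$\cF^{rr}$ is the class of embeddings.

Gavrilovich observed that a surprising number of notions arise like this from
maps between very small spaces; among them are quotient maps, closed
embeddings, maps with dense image, and several of the separation axioms
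\cite{G-power,G-finite,GR}. Compactness appears to be another. Let $\cP_n$ be the
class of closed maps between spaces with at most $n$ points. Every map in
$\cP_4^{lr}$ is proper, and it follows from Taimanov's extension theorem
\cite{Taimanov} that a Hausdorff space $K$ is compact if and only if $K\to1$ lies
in $\cP_4^{lr}$; more generally, this class contains every proper map between
normal Hausdorff spaces \cite{G-power}. Gavrilovich conjectured
\cite[Conjecture~1]{G-power} that {\em $\cP_4^{lr}$ is the class of all proper
maps}. The conjecture appears again in \cite{GP-naive}, in \cite{GP-finitist},
and as \cite[Conjecture~4.5]{G-finite}.

The number four is clearly not the point here. The real question is whether
properness is determined by a limited supply of examples, in the sense that the
proper maps are $\cS^{lr}$ for some reasonably small $\cS$. In increasing order
of generosity, one might take $\cS$ to consist of:
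\begin{enumerate}[(a)]
\item the closed maps between spaces with at most four points;
\item all closed maps between finite spaces;
\item all proper maps between spaces of cardinality at most $\lambda$, for some
infinite cardinal $\lambda$;
\item all proper maps whose domain has character at most $\lambda$.
\end{enumerate}

We shall see that none of these is enough. In case (a), which is the conjecture
as stated, there is a counterexample with five points. In case (b) we describe
$\cS^l$ completely, and find that five points already give everything that
finite spaces can give; this answers a question in \cite{G-power}, and leads to a
countable counterexample. Our main theorem deals with case (d), and so also
with (c). It provides a compact $T_1$-space $K$ for which $K\to1$ is not in
$\cS^{lr}$. From this we deduce that the class of proper maps is not of the form
$\cS^w$ for any set $\cS$ of maps and any word $w$. No set-theoretic hypotheses
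beyond ZFC are used.

There are two earlier negative results close to ours. An example using
cofinite topologies, suggested by Kryzhevich and recorded in \cite{G-power}, shows
that the four particular maps which occur in Taimanov's theorem do not generate
all compact spaces; it leaves the conjecture open. Hu\v sek \cite{Husek} proved
that the compact spaces are not weakly reflective among all spaces (see also
\cite{Kovar}). This would rule out any $\cS$ for which every map factorizes as a
map in $\cS^l$ followed by one in $\cS^{lr}$. Gavrilovich and Pimenov conjectured
that such factorizations exist whenever $\cS$ is a finite set of maps between
finite spaces \cite[Conjecture (M2)]{GP-finitist}, but we shall show that this
too is false. We therefore have to construct the relevant members of $\cS^l$
directly.

The construction uses a tree in which each node is the limit of its successors
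along an ultrafilter. To lift a map defined on the tree, one has to work
outwards from the root, choosing values at the successors of a node so that they
converge to a value which has already been fixed. If the ultrafilter is good, in
the sense of model theory, this can always be done for proper maps of small
character. On the other hand, there is a larger proper map whose fibres consist
of ordinals, and for which the value at a node is forced to exceed the values at
almost all of its successors. Then no lifting can exist.

Section~\ref{sect:spaces} fixes our conventions. In Section~\ref{sect:flat} we
discuss flat embeddings, and check that the conjecture does hold for separated
maps. The two main theorems are stated in Section~\ref{sect:results}, where the
second is deduced from the first. Cases (a), (b), and (d) are then treated in
Sections~\ref{sect:four}, \ref{sect:finite}, and \ref{sect:character}; the last of
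these proves the first main theorem, and is independent of the other two.
Section~\ref{sect:factorization} contains the counterexample to the
factorization conjecture. The one fact about ultrafilters which we need is
proved in Section~\ref{sect:technical}.

\section{Spaces and proper maps}\label{sect:spaces}

We work in the category of all topological spaces, and {\em map} means continuous
map. No separation axiom is assumed unless it is mentioned. In particular a
space is {\em compact} if every open cover has a finite subcover, and is
{\em extremally disconnected} if the closure of every open set is open. A space
has {\em character} at most $\lambda$ if each point has a neighbourhood base of
cardinality at most $\lambda$. We say that $K$ is {\em injective} with respect to
$j$ if $j$ lifts against $K\to1$.

For any class $\cF$ of maps, $\cF^l$ is closed under coproducts and pushouts,
while $\cF^r$ is closed under pullbacks and composition. We have
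$\cF\subseteq\cF^{lr}$ and $\cF^{rlr}=\cF^r$.

A map is {\em proper} if it is closed and has compact fibres. Thus $K\to1$ is
proper just when $K$ is compact, and a map between finite spaces is proper just
when it is closed. We write $\Pfin$ for the union of the classes $\cP_n$. By
\cite[I, \S10.2, Theorem~1]{Bourbaki}, a map $p:X\to Y$ is proper if and only if,
for each ultrafilter on $X$, every limit of its image in $Y$ is the image of one
of its limits in $X$. As observed in \cite{G-power}, this is a right lifting
property. It follows that if $\cS$ consists of proper maps then so does
$\cS^{lr}$.

We shall use properness through the following standard fact.

\begin{lemma}\label{lemma:cluster}
Let $p:X\to Y$ be proper, let $y\in Y$, and let $\cG$ be a non-empty downward
directed family of subsets of $X$. If $y\in\cl{p(G)}$ for all $G\in\cG$, then some
point of $p^{-1}(y)$ lies in $\cl{G}$ for all $G\in\cG$.
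\end{lemma}

\begin{proof}
Since $p$ is closed, $y\in p(\cl G)$. Thus the sets $\cl G\cap p^{-1}(y)$ form a
directed family of non-empty closed subsets of the compact space $p^{-1}(y)$.
\end{proof}

We write $2$ for the discrete space on $\{0,1\}$, and $I$ for the indiscrete space
on the same set. We write $\Sigma=\{o,c\}$ for the Sierpi\'nski space, with $o$
open and $c$ closed, and $\chi_Z$ for the map into $\Sigma$ which takes the value
$c$ precisely on the closed set $Z$. If both $I$ and $\Sigma$ are injective with
respect to $j$, then $j$ is an embedding: the first makes it one-to-one, and the
second says that its domain has the induced topology.

For a space $Y$, let $Y^+$ be $Y$ with a new point $*$ adjoined, where the closed
sets are $Y^+$ itself and the closed subsets of $Y$. A function $g$ from $Y^+$ to
a space is continuous if and only if its restriction to $Y$ is continuous and
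takes values in the closure of $g(*)$. If $p:X\to Y$ is a proper surjection then so
is $p^+:X^+\to Y^+$; and if the inclusion $\{*\}\to Y^+$ lifts against $p^+$, then
$p$ has a section.

\section{Flat embeddings and separated maps}\label{sect:flat}

The following terminology comes from locale theory; see
\cite[Section~III.1]{Johnstone}.

\begin{definition}
The inclusion of a subspace $A\subseteq B$ is a {\em flat embedding} if $A$ is
dense, and $\cl{Z\cap Z'}=\cl Z\cap\cl{Z'}$ for all closed subsets $Z$ and $Z'$ of
$A$, the closures being taken in $B$.
\end{definition}

\begin{proposition}\label{prop:flat}
Every map in $\cP_4^l$ is a flat embedding.
\end{proposition}

\begin{proof}
Let $j:A\to B$ be in $\cP_4^l$. Since $I\to1$ and $\Sigma\to1$ are closed, $j$ is
an embedding. The inclusion $\{c\}\to\Sigma$ is closed, and lifting
$\chi_{\cl A}$ through it shows that $A$ is dense.

The map $\Sigma\x\Sigma\to\Sigma$ which sends $(c,c)$ to $c$ and the other three
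points to $o$ is also closed. Given closed subsets $Z$ and $Z'$ of $A$, use it to
form the square \eqref{eq:square} with $a=(\chi_Z,\chi_{Z'})$ and
$b=\chi_{\cl{Z\cap Z'}}$. A diagonal gives two closed subsets of $B$, containing
$Z$ and $Z'$ respectively, whose intersection is $\cl{Z\cap Z'}$. Thus
$\cl Z\cap\cl{Z'}\subseteq\cl{Z\cap Z'}$, and the reverse inclusion always holds.
\end{proof}

Suppose given a square \eqref{eq:square} in which $j$ is a flat embedding and $p$
is proper. For $d\in B$, the possible values of a diagonal at $d$ are confined to
the closed set
$$M_d=\bigcap\,\{\,C\subseteq X \mid C\text{ is closed and }d\in\cl{a^{-1}C}\,\}.$$

\begin{lemma}\label{lemma:M}
In this situation:
\begin{enumerate}[$(i)$]
\item $M_d$ meets the fibre of $p$ over $b(d)$;
\item if $d\in A$ then $a(d)\in M_d$;
\item if $X$ is the union of closed sets $C$ and $C'$, and $d\notin\cl{a^{-1}C}$,
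then $M_d\subseteq C'$.
\end{enumerate}
\end{lemma}

\begin{proof}
By flatness, the sets $C$ in the definition of $M_d$ include $X$ and are closed
under binary intersections. Each of them has $b(d)\in\cl{p(C)}$, so $(i)$ follows
from Lemma~\ref{lemma:cluster}. If $d\in A$ lies in $\cl{a^{-1}C}$ then it lies in
$a^{-1}C$, which gives $(ii)$. For $(iii)$, the density of $A$ gives
$B=\cl{a^{-1}C}\cup\cl{a^{-1}C'}$.
\end{proof}

A map $p:X\to Y$ is {\em separated} if distinct points in the same fibre have
disjoint neighbourhoods in $X$. The next result shows that a counterexample to
the conjecture cannot be separated. Its proof is the usual proof of Taimanov's
theorem \cite[Theorem~3.2.1]{Engelking}, carried out over a base.

\begin{proposition}\label{prop:separated}
A separated map is proper if and only if it lies in $\cP_4^{lr}$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:flat}, it suffices to find a diagonal in
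\eqref{eq:square} when $j$ is a flat embedding and $p$ is proper and separated.
Given two distinct points of a fibre, we can cover $X$ by two closed sets, each
omitting one of the points. By Lemma~\ref{lemma:M}$(iii)$ and the definition of
$M_d$, one of these sets contains $M_d$. Thus $M_d$ has exactly one point $g(d)$
over $b(d)$, and we have $pg=b$ and $gj=a$.

To see that $g$ is continuous, let $N$ be an open neighbourhood of $g(d)$. The set
$p^{-1}(b(d))\sm N$ is compact, so it can be separated from $g(d)$ by disjoint
open sets. Their complements are closed sets $C$ and $C'$ covering $X$, such that
$g(d)\notin C$ and $b(d)\notin p(C'\sm N)$. Then $d$ lies in the open set
$$B\sm\bigl(\cl{a^{-1}C}\cup b^{-1}p(C'\sm N)\bigr).$$
For any $d'$ in this set, $g(d')$ lies in $C'$ by Lemma~\ref{lemma:M}$(iii)$, but
not in $C'\sm N$. Thus $g(d')\in N$.
\end{proof}

\section{The main theorems}\label{sect:results}

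In this section we state our two main results, and show that the second follows
from the first. The first will be proved in Section~\ref{sect:character}.

\begin{main}\label{thm:A}
For each infinite cardinal $\lambda$ there is a map $j:A\to B$ with the following
properties:
\begin{enumerate}[$(i)$]
\item $j$ lifts against every proper map whose domain has character at most
$\lambda$;
\item there is a proper map, with Hausdorff codomain and Hausdorff fibres, against
which $j$ does not lift;
\item there is a compact $T_1$-space which is not injective with respect to $j$.
\end{enumerate}
\end{main}

Say that a class $\cF$ of maps {\em defines compactness} if the spaces $K$ for which
$K\to1$ lies in $\cF$ are precisely the compact ones. The class of proper maps
does so, but this is a weaker requirement than being the class of proper maps. We
first show that for this purpose only one word needs to be considered.

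\begin{proposition}\label{prop:words}
Let $\cS$ be a set of maps and $w$ a word in $l$ and $r$. If $\cS^w$ defines
compactness, then $\cS^w=\cS^{lr}$.
\end{proposition}

\begin{proof}
A final segment $rlr$ can be replaced by $r$, so we may suppose that $w$ does not
end in $rlr$. The word is not empty, since there is a proper class of compact
spaces. If $w\neq lr$ there are four remaining possibilities, and we exclude each
in turn.

Suppose that $w$ ends in $l$. Then $\cS^w$ contains $2\to1$ and is closed under
coproducts and pushouts. On identifying $n$ with $n+1$ for all $n$, we find that it
contains the map from the discrete space $\omega$ to $1$. But $\omega$ is not
compact.

Suppose that $w=r$. Let $\kappa$ be an infinite regular cardinal larger than the
domain of each map in $\cS$, and give it the order topology. Any map from one of
these domains to $\kappa$ lands in a compact interval $[0,\alpha]$. Thus $\kappa$ is
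injective with respect to all maps in $\cS$, but it is not compact.

Suppose that $w$ ends in $rr$, so that $\cS^w=\cR^r$ for a class $\cR$ closed under
pullbacks. The empty space is compact, so $\emptyset\to1$ is not in $\cR$, and
therefore every map in $\cR$ is surjective. Since $I$ and $\Sigma$ are compact,
every map in $\cR$ is also an embedding. Thus $\cR$ consists of homeomorphisms and
$\cS^w$ contains all maps.

Suppose finally that $w$ ends in $llr$, so that $\cS^w=\cR^{lr}\supseteq\cR$ for a
class $\cR$ closed under coproducts and pushouts. Call two points
{\em indistinguishable} if they lie in the same open sets. Let $f:X\to Y$ be in
$\cR$, and suppose that $f(x)$ and $f(x')$ are indistinguishable. We claim that $x$
and $x'$ are so too. If not, we may suppose that some open set $N$ contains $x$ but
not $x'$. Let $X'$ be the quotient of $\omega\x X$ in which $\omega\x\{x\}$ is
collapsed to a point $x_0$, and let $f':X'\to Y'$ be the pushout of $\omega\x f$
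along the quotient map. Then $f'\in\cR$. The points of $Y'$ indistinguishable from
$f'(x_0)$ form an indiscrete, hence compact, subspace. Since $\cS^w$ is closed under
pullbacks and composition, the inverse image of this subspace under $f'$ is compact.
It contains all the points $(n,x')$. But the images of the sets
$$(\{0,\ldots,m\}\x X)\cup(\omega\x N)$$
form an increasing open cover of $X'$, whose $m$th member omits $(m+1,x')$. This
contradiction proves the claim. The claim says that the identity function $2\to I$
lies in $\cR^l$. This is impossible, since $2$ is compact but is not injective with
respect to $2\to I$.
\end{proof}

\begin{main}\label{thm:B}
Let $\cS$ be a set of maps and $w$ a word in $l$ and $r$.
\begin{enumerate}[$(i)$]
\item $\cS^w$ is not the class of proper maps.
\item If $\cS$ consists of proper maps, or consists of maps between finite spaces,
then $\cS^w$ does not define compactness.
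\end{enumerate}
\end{main}

\begin{proof}
We assume Theorem~\ref{thm:A}. By Proposition~\ref{prop:words}, in both parts we
need only consider $w=lr$.

If $\cS$ consists of proper maps, choose an infinite $\lambda$ which bounds the
characters of their domains. The map $j$ of Theorem~\ref{thm:A} lies in $\cS^l$, and
some compact space is not injective with respect to it, so $\cS^{lr}$ does not
define compactness. Since $\cS\subseteq\cS^{lr}$, this also proves $(i)$.

Now suppose that $\cS$ consists of maps between finite spaces, and that $\cS^{lr}$
defines compactness. By what has just been proved, some $p:X\to Y$ in $\cS$ is not
closed. Then there are points $x\in X$ and $y\in\cl{\{p(x)\}}$ with
$y\notin p(\cl{\{x\}})$. Map the compact ordinal space $\omega+1$ to $Y$ by sending
each $n<\omega$ to $p(x)$, and $\omega$ to $y$. The pullback $(\omega+1)\x_YX$ is
compact, hence so is its closed subspace $(\omega+1)\x_Y\cl{\{x\}}$. But the image of
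this subspace in $\omega+1$ is the infinite discrete space $\omega$.
\end{proof}

\begin{remark}
In part $(i)$ the set $\cS$ is arbitrary. We do not know whether the same is true
of part $(ii)$: our argument does not apply when $\cS$ contains non-proper maps with
infinite codomain.
\end{remark}

\section{Case 1: spaces with at most four points}\label{sect:four}

The conjecture in its original form fails for an elementary reason. Let
$V=\{u,v,c\}$ be obtained by gluing two copies of $\Sigma$ along their closed points,
so that $u$ and $v$ are open and $c$ lies in the closure of each. The quotient map
$$q:\Sigma+\Sigma\to V$$
is a closed surjection. It has no section, since $V$ is connected and neither
summand maps onto it.

\begin{proposition}\label{prop:four}
The map $q^+:(\Sigma+\Sigma)^+\to V^+$ lies in $\cP_5$ but not in $\cP_4^{lr}$.
\end{proposition}

\begin{proof}
The inclusion $j:\{*\}\to V^+$ does not lift against $q^+$, so it suffices to show
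that $j\in\cP_4^l$. Consider a square \eqref{eq:square} with $p\in\cP_4$, and write
$x=a(*)$.

Suppose that $b(v)$ lies in the closure of $b(u)$. Since $p$ is closed, we can
successively choose points $x_u\in\cl{\{x\}}$, $x_v\in\cl{\{x_u\}}$, and
$x_c\in\cl{\{x_v\}}$ lying over $b(u)$, $b(v)$, and $b(c)$. These define a diagonal.
The same argument works with $u$ and $v$ interchanged.

If neither of $b(u)$ and $b(v)$ lies in the closure of the other, then $b(*)$,
$b(u)$, $b(v)$, and $b(c)$ are four distinct points of $\cl{\{b(*)\}}$. Since $X$ has
at most four points, the closed surjection $\cl{\{x\}}\to\cl{\{b(*)\}}$ is a
homeomorphism. Composing $b$ with its inverse gives a diagonal.
\end{proof}

\section{Case 2: all finite spaces}\label{sect:finite}

The obvious repair is to allow finite spaces of any size. In this section we compute
$\Pfin^l$, and see that this makes no further difference once $q^+$ has been
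included. We begin with a finite relative of Gleason's theorem \cite{Gleason} on the
projectivity of extremally disconnected spaces.

\begin{lemma}\label{lemma:gleason}
Let $D$ be a space all of whose closed subspaces are extremally disconnected, and let
$p:X\to Y$ be a closed map of finite spaces. Then any map $b:D\to Y$ with values in
$p(X)$ factorizes through $p$.
\end{lemma}

\begin{proof}
We use induction on the number of points of $X$, and may suppose that $X$ is
non-empty and $p$ is surjective. Let $G$ be a minimal non-empty open subset of $Y$,
so that all points of $G$ have the same closure, and let $O=b^{-1}G$. Since $\cl O$ is
open and closed, we may treat it and its complement separately. On the complement, $b$
factorizes through the closed subspace $X\sm p^{-1}G$, by induction.

Choose a closed set $C\subseteq X$ which is minimal subject to $p(C)\supseteq G$. Then
$p(C)$ contains $b(\cl O)$. By induction, the restriction of $b$ to $\cl O\sm O$ lifts
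to a map into $C\sm p^{-1}G$. Extend this to a function $g:\cl O\to C$ by choosing, for
each $d\in O$, any point of $C$ over $b(d)$. By minimality, every point of
$C\cap p^{-1}G$ is dense in $C$, so every closed subset of $C$ other than $C$ itself is
contained in $C\sm p^{-1}G$. It follows that $g$ is continuous.
\end{proof}

\begin{theorem}\label{thm:finite}
For a map $j:A\to B$, the following conditions are equivalent:
\begin{enumerate}[$(i)$]
\item $j$ lies in $\Pfin^l$;
\item $j$ lies in $\cP_5^l$;
\item $j$ is a flat embedding of an open subspace, and whenever $Z$ is closed in $B$
and $O$ is an open subset of $Z$ containing $Z\cap A$, the closure of $O$ is open
in $Z$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication $(i)\Rightarrow(ii)$ is trivial. Suppose that $(ii)$ holds. Then $j$ is
a flat embedding by Proposition~\ref{prop:flat}. The map $I^+\to I$ which is the
identity on $I$ and sends $*$ to $0$ is closed. Form the square in which $a$ is constant
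at $*$, while $b$ is $0$ on $A$ and $1$ elsewhere. A diagonal exhibits $A$ as the inverse
image of the open point $*$, so $A$ is open.

Given $Z$ and $O$, define $b:B\to V^+$ by sending $O$ to $u$, $Z\sm\cl O$ to $v$,
$\cl O\sm O$ to $c$, and $B\sm Z$ to $*$. Define $a:A\to(\Sigma+\Sigma)^+$ by sending
$Z\cap A$ to the unique point over $u$, and the rest of $A$ to $*$. These are continuous,
and $q^+a=bj$. A diagonal restricts to a map $Z\to\Sigma+\Sigma$. The inverse image of the
summand over $u$ is open and closed in $Z$, contains $O$, and is disjoint from
$Z\sm\cl O$. It is therefore equal to $\cl O$. This proves $(iii)$.

Now suppose that $(iii)$ holds, and write $D$ for the closed subspace $B\sm A$. Taking
$Z\subseteq D$ shows that every closed subspace of $D$ is extremally disconnected. Taking
$O$ to be a closed subset of $A$, and $Z=O\cup D$, shows that $\cl O\cap D$ is open and
closed in $D$.

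Consider a square \eqref{eq:square} with $p\in\Pfin$. There are only finitely many closed
sets $C\subseteq X$, and for each of them $\cl{a^{-1}C}\cap D$ is open and closed in $D$.
Thus $D$ has a finite partition into open and closed sets on each of which $M_d$ is
independent of $d$. By Lemmas~\ref{lemma:M}$(i)$ and \ref{lemma:gleason}, there is a map
$g:D\to X$ with $g(d)\in M_d$ and $pg(d)=b(d)$ for all $d\in D$.

It remains to check that $a$ and $g$ together define a continuous function on $B$.
Continuity at the points of the open set $A$ is clear. Let $d\in D$, let $N$ be an open
neighbourhood of $g(d)$, and put $C=X\sm N$. Since $g(d)\in M_d$, we have
$d\notin\cl{a^{-1}C}$. Then $(A\cup g^{-1}N)\sm\cl{a^{-1}C}$ is an open neighbourhood of
$d$ in $B$ which is sent into $N$.
\end{proof}

In the remark following his conjecture, Gavrilovich \cite{G-power} asks whether the
classes $\cP_n^{lr}$ ever grow strictly with $n$. Proposition~\ref{prop:four} and
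Theorem~\ref{thm:finite} give:

\begin{corollary}
We have $\cP_4^{lr}\subsetneq\cP_5^{lr}=\cP_6^{lr}=\cdots=\Pfin^{lr}$.
\end{corollary}

The following example shows that $\Pfin^{lr}$ still omits some proper maps. It is based on
the familiar fact that an inverse sequence of non-empty compact $T_1$-spaces can have empty
limit; see \cite{Stone}.

\begin{example}\label{ex:chain}
Let $D$ be the set $\omega$, with the initial segments as closed sets. The closed subsets
of $D^+$ are linearly ordered, so in any closed subspace each non-empty open set is dense.
By Theorem~\ref{thm:finite}, the inclusion $\{*\}\to D^+$ lies in $\Pfin^l$.

Let $X$ be $\omega\x\omega$, where $C$ is closed if each set $\{k\mid(n,k)\in C\}$ is either
finite or all of $\omega$, and $(n+1,k)\in C$ implies $(n,k+1)\in C$. The first projection
$p:X\to D$ is a closed surjection. Its fibres are compact, since their proper closed subsets
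are finite. If $n\mapsto(n,\sigma(n))$ were a continuous section, then
$\sigma(n)=\sigma(n+1)+1$ for all $n$, because $n$ lies in the closure of $n+1$. This is
impossible, so the proper map $p^+$ is not in $\Pfin^{lr}$.
\end{example}

\section{Case 3: spaces of bounded character}\label{sect:character}

Example~\ref{ex:chain} can of course be disposed of by adding $p^+$ to the generating set.
To prove Theorem~\ref{thm:A} we need an infinite descent which no proper map of small
character can detect.

Fix an infinite cardinal $\lambda$. We shall use a non-principal ultrafilter $\cU$ on
$\lambda$, and say that something holds for {\em almost all} $i$ if the set of $i<\lambda$
for which it holds belongs to $\cU$. By Proposition~\ref{prop:good} below, we may choose $\cU$
to have the following property.
\begin{quote}
$(\dagger)$\quad Let $x$ be a point in a space of character at most $\lambda$, and let
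$(C_i)_{i<\lambda}$ be a family of non-empty subsets. If each neighbourhood of $x$ meets $C_i$
for almost all $i$, then there are points $x_i\in C_i$ such that each neighbourhood of $x$
contains $x_i$ for almost all $i$.
\end{quote}

\subsection{The tree}

Let $T$ be the set of finite sequences of elements of $\lambda$, and write $ti$ for the result
of appending $i$ to $t$. Declare $O\subseteq T$ to be open if, for each $t\in O$, we have
$ti\in O$ for almost all $i$. Equivalently, a set is closed if it contains $t$ whenever it
contains almost all $ti$. A function $\sigma$ from $T$ to a space is then continuous if and
only if, for every $t$, each neighbourhood of $\sigma(t)$ contains almost all $\sigma(ti)$.

Topologies of this kind are well known, as is the following lemma; see for example \cite{DGS}
for the countable case. We include the proof since it is short.

\begin{lemma}\label{lemma:tree}
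The space $T$ is Hausdorff, has a base of open and closed sets, and is extremally disconnected.
\end{lemma}

\begin{proof}
Points are closed since $\cU$ is non-principal. Let $O$ be an open neighbourhood of $t$, and let
$O'$ consist of those extensions $s$ of $t$ for which all sequences between $t$ and $s$,
inclusive, lie in $O$. Then $O'$ is open, and $t\in O'\subseteq O$. It is also closed, since if
$s\notin O'$ then $si\in O'$ only when $si=t$. This proves the first two assertions.

Now let $O$ be any open set, and let $t\in\cl O$. We must show that $ti\in\cl O$ for almost all
$i$. This is clear if $t\in O$. If $t\notin O$ and the assertion fails, then
$(T\sm\cl O)\cup\{t\}$ is an open neighbourhood of $t$ disjoint from $O$, which is impossible.
\end{proof}

In particular, $T$ is a subspace of its Stone--\v Cech compactification $\beta T$, and the
Boolean algebra $\mathrm{Clop}(T)$ of open and closed subsets of $T$ is complete.

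\subsection{The embedding}

Let $A$ be a disjoint copy of the set $T$, and $e:A\to T$ the evident bijection. Taking inverse
images under $e$ embeds $\mathrm{Clop}(T)$ in the power set $P(A)$. Sikorski's theorem
\cite{Sikorski} says that a homomorphism from a Boolean subalgebra into a complete Boolean algebra
extends to the whole algebra. Thus there is a homomorphism
$$\rho:P(A)\to\mathrm{Clop}(T)$$
with $\rho(e^{-1}O)=O$ for all $O\in\mathrm{Clop}(T)$.

Let $B$ be the set $A\cup T$. Its open sets are to be the sets $Z\cup O$, where $Z\subseteq A$ is
arbitrary, $O$ is open in $T$, and $O\subseteq\rho(Z)$. These form a topology, because $\rho$
preserves finite intersections. In it, $A$ is an open discrete subspace, and the subspace $T$ has
its original topology. We define $j:A\to B$ to be the inclusion.

The closure in $B$ of a subset $Z\subseteq A$ is $Z\cup\rho(Z)$. Indeed the complement of this set
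is the open set $(A\sm Z)\cup\rho(A\sm Z)$; while if $t\in\rho(Z)$ lies in an open set $Z'\cup O$,
then $t\in\rho(Z\cap Z')$, and so $Z'$ meets $Z$. It follows that $j$ is a flat embedding.

\begin{proposition}\label{prop:lifts}
The map $j$ lifts against every proper map $p:X\to Y$ for which $X$ has character at most $\lambda$.
\end{proposition}

\begin{proof}
Consider a square \eqref{eq:square}, and for $t\in T$ write $X_t$ for the fibre of $p$ over $b(t)$.
By our description of closures in $B$, the set $M_t$ of Section~\ref{sect:flat} is given by
\begin{equation}\label{eq:M}
x\in M_t \quad\Longleftrightarrow\quad
t\in\rho(a^{-1}N)\text{ for every open neighbourhood $N$ of $x$.}
\end{equation}

By a {\em system} we shall mean a family $C=(C_t)_{t\in T}$ in which each $C_t$ is a non-empty
closed subset of $X_t$. We order systems by pointwise inclusion. Given a system $C$, define
$$C'_t=X_t\cap\bigcap_{J\in\cU}\cl{\bigcup_{i\in J}C_{ti}}.$$
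Since $\cU$ is an ultrafilter, $C'_t$ consists of those $x\in X_t$ each of whose neighbourhoods
meets $C_{ti}$ for almost all $i$. For each $J\in\cU$, the point $b(t)$ lies in the closure of
$\{b(ti)\mid i\in J\}$, and so $C'_t$ is non-empty by Lemma~\ref{lemma:cluster}. Thus
$C\mapsto C'$ is an order-preserving operation on systems.

{\em Claim: there is a system $C$ with $C'=C$ and $C_t\subseteq M_t$ for all $t$.} By
Lemma~\ref{lemma:M}$(i)$, the sets $H_t=M_t\cap X_t$ form a system. Let $x\in H'_t$, and let $N$
be an open neighbourhood of $x$. For almost all $i$, the set $N$ meets $M_{ti}$, and so
$ti\in\rho(a^{-1}N)$ by \eqref{eq:M}. Since $\rho(a^{-1}N)$ is closed, it contains $t$. Thus
$x\in M_t$, and we have shown that $H'\subseteq H$.

Now consider all systems $C\subseteq H$ with $C'\subseteq C$. The intersection of a non-empty chain
of these is a system, because the $X_t$ are compact, and it again satisfies $C'\subseteq C$. By
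Zorn's lemma there is a minimal such $C$. From $C'\subseteq C$ we get $C''\subseteq C'$, and so
$C'=C$ by minimality. {\em This proves the claim.}

We now choose points $\sigma(t)\in C_t$, by induction on the length of $t$. At the empty sequence
the choice is arbitrary. Suppose that $\sigma(t)$ has been chosen. It lies in $C'_t$, so by
$(\dagger)$ we can choose points $\sigma(ti)\in C_{ti}$, for all $i<\lambda$, in such a way that
each neighbourhood of $\sigma(t)$ contains almost all of them. The resulting function
$\sigma:T\to X$ is continuous.

Let $g:B\to X$ be equal to $a$ on $A$ and to $\sigma$ on $T$, so that $gj=a$ and $pg=b$. If
$N\subseteq X$ is open, then $\sigma^{-1}N$ is open in $T$, and is contained in $\rho(a^{-1}N)$ by
\eqref{eq:M}. Thus $g^{-1}N=a^{-1}N\cup\sigma^{-1}N$ is open in $B$, and $g$ is the required
diagonal.
\end{proof}

\subsection{A proper map without a section}

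Let $L$ be the set of ordinals less than the successor cardinal of $\lambda$. Equip it with any
compact Hausdorff topology; for instance, regard it as the one-point compactification of the
discrete set $L\sm\{0\}$. The topology need have nothing to do with the ordering. Any family
$\alpha=(\alpha_i)_{i<\lambda}$ in $L$ has a strict upper bound in $L$, so we may define $h(\alpha)$
to be the least $\gamma\in L$ such that $\alpha_i<\gamma$ for almost all $i$. Families which agree
for almost all $i$ have the same value of $h$.

Let $E$ be the set $T\x L$, and for $C\subseteq E$ write $C_t=\{\gamma\mid(t,\gamma)\in C\}$. Declare
$C$ to be closed if for every $t\in T$:
\begin{enumerate}[(1)]
\item $C_t$ is closed in $L$;
\item if $\alpha$ is a family with $\alpha_i\in C_{ti}$ for almost all $i$, then $h(\alpha)\in C_t$.
\end{enumerate}
These conditions hold for $\emptyset$ and $E$, and are preserved by intersections. They are preserved
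by finite unions because $\cU$ is an ultrafilter. Thus they define a topology. Let $\pi:E\to T$ be the
projection.

\begin{proposition}\label{prop:rank}
The space $E$ is $T_1$, and $\pi$ is a proper map whose fibres are homeomorphic to $L$. It has no
continuous section.
\end{proposition}

\begin{proof}
If $Z$ is closed in $T$ then $Z\x L$ satisfies (1) and (2), so $\pi$ is continuous. If $C$ is closed in
$E$ and $C_{ti}$ is non-empty for almost all $i$, then $C_t$ is non-empty by (2); so $\pi$ is closed. For
a subset of a single fibre, condition (2) is vacuous, since $\cU$ is non-principal. Thus the fibres are
closed subspaces homeomorphic to $L$. It follows that $E$ is $T_1$ and that $\pi$ is proper.

Suppose that $t\mapsto(t,\sigma(t))$ is a continuous section. Choose $t$ for which the ordinal
$\sigma(t)$ is least, and put $\alpha_i=\sigma(ti)$. Consider the set
$$C=\{(ti,\alpha_i)\mid i<\lambda\}\cup\{(t,h(\alpha))\}.$$
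It has at most one point in each fibre, so satisfies (1). Condition (2) is vacuous except at $t$, where
it holds because the only families in question agree with $\alpha$ almost everywhere. Thus $C$ is closed.
Its inverse image under the section is a closed subset of $T$ containing every $ti$, and therefore
containing $t$. This means that $\sigma(t)=h(\alpha)$. But then $\sigma(ti)<\sigma(t)$ for almost all
$i$, contrary to the choice of $t$.
\end{proof}

\subsection{The compact space}

We use the Wallman extension \cite[Theorem~3.6.21]{Engelking} of the $T_1$-space $E$. This is the set $K$
of maximal proper filters $\cG$ of closed subsets of $E$, with the sets $C^*=\{\cG\mid C\in\cG\}$ as a base
for the closed sets. It is a compact $T_1$-space; it contains $E$ as a dense subspace, when each point is
identified with the filter of closed sets containing it; and every map from $E$ to a compact Hausdorff
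space extends to $K$. The closure in $K$ of a closed subset $C$ of $E$ is $C^*$, since any basic closed set
containing $C$ contains $C^*$.

Let $\hat\pi:K\to\beta T$ be the extension of $\pi$. The next lemma is the usual observation that a proper
map sends remainder to remainder.

\begin{lemma}\label{lemma:remainder}
The inverse image of $T$ under $\hat\pi$ is $E$.
\end{lemma}

\begin{proof}
Suppose that $\hat\pi(\cG)=t\in T$. For each $C\in\cG$, the point $\cG$ lies in the closure of $C$, and so
$t$ lies in the closure of $\pi(C)$; this holds in $\beta T$, hence also in $T$. By
Lemma~\ref{lemma:cluster}, some point $x\in E$ belongs to every member of $\cG$. By maximality, $\cG$ is the
filter of all closed sets containing $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Part $(i)$ is Proposition~\ref{prop:lifts}.

Define $a:A\to E$ by $a(s)=(e(s),0)$; it is continuous since $A$ is discrete. Define $b:B\to T$ to be $e$ on
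$A$ and the identity on $T$. For $O\in\mathrm{Clop}(T)$, the set $b^{-1}O=e^{-1}O\cup O$ is open in $B$, so
$b$ is continuous by Lemma~\ref{lemma:tree}. We have a commutative diagram
$$\xymatrix{
A \ar[r]^{a} \ar[d]_{j} & E \ar[d]^{\pi} \ar[r] & K \ar[d]^{\hat\pi} \\
B \ar[r]_{b} & T \ar[r] & \beta T }$$
in which the unnamed arrows are inclusions. A diagonal for the left square would restrict to a section of
$\pi$. By Proposition~\ref{prop:rank} there is none, and this proves $(ii)$.

Suppose that $g:B\to K$ extends $a$. Then $\hat\pi g$ and $b$ are maps into the Hausdorff space $\beta T$ which
agree on the dense subspace $A$, and so they are equal. By Lemma~\ref{lemma:remainder}, $g$ takes its values
in $E$, and is therefore a diagonal for the left square. Thus $K$ is not injective with respect to $j$, which
proves $(iii)$.
\end{proof}

\begin{remark}
Part $(ii)$ shows that in Proposition~\ref{prop:separated} it is not enough to ask that the codomain and the
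fibres be Hausdorff, even if $\cP_4$ is replaced by an arbitrary set of proper maps.
\end{remark}

\section{An example without factorizations}\label{sect:factorization}

Conjecture (M2) of \cite{GP-finitist} asserts in particular that, for any finite set $\cS$ of maps between
finite spaces, every map factorizes as a map in $\cS^l$ followed by a map in $\cS^{lr}$. Here we give a
counterexample in which $\cS$ has a single element.

Topologize $\{0,1,2\}$ by taking the initial segments as closed sets, and let $m:\{0,1,2\}\to I$ send $1$ to
$1$, and the other two points to $0$. Then $\emptyset\to D$ lifts against $m$ just when every subset of $D$ is
the difference of two closed sets. This is equivalent to $D$ being {\em submaximal}, meaning that every dense
subset is open. For a dense difference of closed sets is open, while an arbitrary subset $W$ is the
intersection of $\cl W$ with the dense set $W\cup(D\sm\cl W)$.

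We shall use the theorem of Gaifman and Hales that countably generated complete Boolean algebras can be
arbitrarily large, in the following form due to Solovay \cite{Solovay}.

\begin{theorem}[Solovay]\label{thm:solovay}
Let $\kappa$ be an infinite cardinal with the discrete topology, and give $\kappa^\omega$ the product topology.
The complete Boolean algebra of regular open subsets of $\kappa^\omega$ has no proper complete subalgebra
containing all the sets $\{f\mid f(k)\le f(n)\}$, for $k,n<\omega$.
\end{theorem}

\begin{theorem}\label{thm:M2}
Let $Y$ be the Cantor space. The map $\emptyset\to Y$ has no factorization as a map in $\{m\}^l$ followed by a
map in $\{m\}^{lr}$.
\end{theorem}

\begin{proof}
Suppose that $\emptyset\to D\to Y$ is such a factorization. Then $D$ is submaximal, and every map from a
submaximal space to $Y$ factorizes through $D$. Choose an infinite cardinal $\kappa$ greater than the number of
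open subsets of $D$, and let $X=\kappa^\omega$. Identify $Y$ with $2^{\omega\x\omega}$, and let $b:X\to Y$ be the
map whose $(k,n)$-component is the characteristic function of $\{f\mid f(k)\le f(n)\}$. This is not constant on
any non-empty open set.

First we refine $X$ to a submaximal space, in the standard way. Let $\cD$ be maximal among the filters on $X$
which consist of dense sets. Let $X'$ be the set $X$, with a base given by the sets $U\cap G$, where $U$ is open
in $X$ and $G\in\cD$. If $W$ is dense in $X'$, then $W\cap G$ is dense in $X$ for all $G\in\cD$, and so $W\in\cD$
by maximality. Thus $X'$ is submaximal, and $b:X'\to Y$ factorizes through some map $g:X'\to D$.

For an open subset $W$ of $X'$, let $R(W)$ be the interior of the closure of $W$, both formed in $X$. If
$W=\bigcup_k(U_k\cap G_k)$, then $W$ has the same closure in $X$ as $\bigcup_kU_k$. It follows that $R$ sends
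unions to joins of regular open sets. It also sends disjoint sets to disjoint sets, since the intersection of two
members of $\cD$ is dense.

Consider the regular open sets of the form $R(g^{-1}O)$, with $O$ open in $D$. They are closed under arbitrary
joins. They include the sets in Theorem~\ref{thm:solovay}, since these are inverse images under $b$ of open and
closed subsets of $Y$. We shall show that they are closed under complements.

Let $O$ be open in $D$, and let $Z=\cl O\sm O$. Every subset of $Z$ has dense complement in $D$, and so is closed;
thus $Z$ is discrete. If $g^{-1}Z$ had non-empty interior in $X'$, then $g$, and hence $b$, would be constant on
some non-empty basic open set $U\cap G$. Since $G$ is dense and $Y$ is Hausdorff, $b$ would then be constant on
$U$, which it is not. Therefore the disjoint open sets $g^{-1}O$ and $g^{-1}(D\sm\cl O)$ have dense union in $X'$,
and so also in $X$. Their images under $R$ are then complementary.

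By Theorem~\ref{thm:solovay}, every regular open subset of $X$ has the form $R(g^{-1}O)$. But $X$ has at least
$\kappa$ regular open subsets, contrary to the choice of $\kappa$.
\end{proof}

\section{Good ultrafilters and convergence}\label{sect:technical}

It remains to provide the ultrafilter used in Section~\ref{sect:character}.

An ultrafilter $\cU$ on $\lambda$ is {\em countably incomplete} if it contains a decreasing sequence of sets with
empty intersection; it is then non-principal. It is {\em good} if the following holds for every set $\cN$ of
cardinality at most $\lambda$: for each order-reversing function $F$ from the finite subsets of $\cN$ to $\cU$,
there is a function $G$ from the finite subsets of $\cN$ to $\cU$ with
$$G(s)\subseteq F(s)\qquad\text{and}\qquad G(s\cup s')=G(s)\cap G(s').$$
The notion is due to Keisler, who proved the following theorem using the generalized continuum hypothesis. That
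hypothesis was removed by Kunen \cite{Kunen}; see also \cite[Theorem~6.1.4]{CK}.

\begin{theorem}[Keisler--Kunen]
Every infinite cardinal carries a countably incomplete good ultrafilter.
\end{theorem}

The proof of our final result is Keisler's argument for the saturation of ultraproducts
\cite[Theorem~6.1.8]{CK}, applied to neighbourhoods rather than formulas.

\begin{proposition}\label{prop:good}
Every countably incomplete good ultrafilter $\cU$ on $\lambda$ has property $(\dagger)$.
\end{proposition}

\begin{proof}
Let $x$ and $(C_i)_{i<\lambda}$ be as in $(\dagger)$, and let $\cN$ be a neighbourhood base at $x$ of cardinality
at most $\lambda$. Choose sets $J_0\supseteq J_1\supseteq\cdots$ in $\cU$ with empty intersection. For a finite
subset $s$ of $\cN$, let
$$F(s)=\Bigl\{\,i\in J_{|s|}\Bigm| C_i\text{ meets }\bigcap_{N\in s}N\,\Bigr\}.$$
This lies in $\cU$ by hypothesis, and $F$ is order-reversing. Choose $G$ as in the definition of a good
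ultrafilter, and for each $i<\lambda$ put $s_i=\{N\in\cN\mid i\in G(\{N\})\}$.

If $s$ is a non-empty finite subset of $s_i$, then $i\in G(s)\subseteq J_{|s|}$. Since $i$ belongs to only finitely
many of the $J_n$, the set $s_i$ is finite. If $s_i$ is non-empty then $i\in G(s_i)\subseteq F(s_i)$, so we may
choose a point $x_i\in C_i$ lying in every member of $s_i$. If $s_i$ is empty, let $x_i$ be any point of $C_i$. Now
each $N\in\cN$ contains $x_i$ for all $i\in G(\{N\})$, and so for almost all $i$.
\end{proof}

\end{document}
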